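\documentclass[prl,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\eref}[1]{(\ref{#1})}
\newcommand{\dd}{\text{d}}
\newcommand{\inp}{\text{in}}
\newcommand{\out}{\text{out}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{When Colors Determine Numbers: Photon Statistics of Time-Ordered
  Parametric Downconversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The photon statistics of parametric downconversion are commonly predicted
  from the Schmidt coefficients of the pair spectrum, with time ordering
  neglected. In this paper, we prove bounds that include time ordering to all
  orders. They hold for every unchirped pump and nonlinearity profile in a
  lossless waveguide with linear dispersion. If the largest predicted
  squeezing parameter $\sigma$ is below $\pi/2$, the true one obeys
  $\sinh\sigma\le\sinh r_0\le\tan\sigma$, and the Schmidt coefficients fix
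  all factorial moments and the distance to Poissonian statistics up to
  explicit factors. Both bounds on $r_0$ and the threshold are optimal: beyond
  $\pi/2$, two sources with identical Schmidt coefficients can have
  $g^{(2)}\to1$ and $g^{(2)}\to2$.
\end{abstract}
\maketitle

\subparagraph{Introduction} The photon number distribution (PND) of
parametric downconversion (PDC) is routinely inferred from the spectral
distribution function (SDF) of a photon pair. Mauerer \emph{et
al.}~\cite{Mauerer} showed that a Schmidt decomposition of the SDF yields a
convolution of thermal distributions, which approaches a Poissonian one as the
Schmidt number $K$ grows. Their derivation, however, drops the time ordering
of the evolution operator. Time ordering has since been treated
numerically~\cite{Christ,Quesada20}, by low orders of the Magnus
expansion~\cite{Quesada14,Quesada15}, and exactly for monochromatic
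pumps~\cite{Lipfert,Corti} and Raman-type couplings~\cite{Wasilewski}; it has
also been observed~\cite{Triginer}. The examples in Refs.~\cite{Christ,Lipfert}
suggest that the simple model is adequate up to about 12\,dB of squeezing.
They leave open what the SDF guarantees about the PND of an arbitrary source.

In this paper, we answer this question for unchirped sources with linear
dispersion. We bound the exact squeezers on both sides by those of
Ref.~\cite{Mauerer} [Eqs.~\eref{eq:main} and~\eref{eq:sums}], derive error
bounds for the PND that hold uniformly in the number of modes and photons
[Eqs.~\eref{eq:poisson} and~\eref{eq:error}], and show that this control
ends exactly at a predicted squeezing parameter of $\pi/2$, or 13.6\,dB
[Eq.~\eref{eq:limit}]. The value $\pi/2$ is familiar for couplings that depend
on a single variable, as the threshold of the mirrorless
oscillator~\cite{Bobroff,Corti} and as the area threshold for
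Zakharov-Shabat eigenvalues and three-wave instabilities~\cite{Kaup,Klaus}.
In contrast to these results, ours apply to any dependence of the coupling on
space and time, and require only its Schmidt coefficients. We know of no
earlier sharp, non-perturbative bounds of this generality.

\subparagraph{Decomposition} Consider type-II PDC in a lossless waveguide with
a classical, undepleted pump of envelope $\alpha$ and a nonlinearity profile
$\chi$. We assume linear dispersion with inverse group velocities $k_p'$,
$k_s'$, $k_i'$, where $\delta\equiv k_s'-k_i'>0$. The Heisenberg equations
are~\cite{Quesada20}
\begin{align*}
  (\partial_z+k_s'\partial_t)\hat a&=\chi(z)\alpha(t-k_p'z)\,\hat b^\dagger,\\
  (\partial_z+k_i'\partial_t)\hat b^\dagger&=\chi^*(z)\alpha^*(t-k_p'z)\,\hat a.
\end{align*}
Since they are linear, we may replace $\hat a$ and $\hat b^\dagger$ by
functions $a$ and $b$. We label signal rays by $u=k_s'z-t$ and idler rays by
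$v=t-k_i'z$, and obtain
\begin{equation}
  \partial_va=q\,b,\qquad\partial_ub=q^*a,
  \label{eq:rays}
\end{equation}
with $q(u,v)=\chi\alpha/\delta$. We only require that $q\neq0$ be square
integrable; the product form is never used.

Equation~\eref{eq:rays} defines a map $S$ from the incoming fields
$(a_\inp(u),b_\inp(v))$ to the outgoing ones. We write
$a_\out=Wa_\inp+Vb_\inp$. Because $\partial_v|a|^2=\partial_u|b|^2$, the map
preserves $\|a\|^2-\|b\|^2$. By the Bloch-Messiah
decomposition~\cite{Braunstein,Quesada20}, it consists of two-mode squeezers of
strengths $r_0\ge r_1\ge\dots$ between block-diagonal unitaries. Hence
$\|S\|=e^{r_0}$, $WW^\dagger=1+VV^\dagger$, and $V$ has the singular values
$\sinh r_k$. For vacuum input, the photon number $N$ of either beam has the
distribution $p(n)$ with generating function
\begin{equation}
  G(\zeta)=\prod_k\frac1{1-n_k(\zeta-1)},\qquad n_k=\sinh^2r_k,
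  \label{eq:G}
\end{equation}
and mean $\bar n=\sum_kn_k$.

The exact PND is thus still a convolution of thermal distributions, but the
$r_k$ depend nonlinearly on $q$. Iterating Eq.~\eref{eq:rays} gives the kernel
$V=\sum_{j\ge0}V_j$, where $V_0=q$ and
\begin{equation}
  V_j(u,v)=\int q(u,v_j)\prod_{l=1}^jq^*(u_l,v_l)\,q(u_l,v_{l-1})\,
  \dd u_l\dd v_l.
  \label{eq:dyson}
\end{equation}
The integral extends over $u_1<\dots<u_j<u$ and $v=v_0<v_1<\dots<v_j$; these
constraints express the time ordering. The series converges in $L^2$, and its
sum depends continuously on $q$ (see the Appendix).

The first term $q$ is the pair amplitude in the time domain, that is, the
Fourier transform of the SDF times the coupling constant $C$. The integral
operator $Q$ with kernel $q$ therefore has the singular values
\begin{equation}
  \sigma_k=|C|\sqrt{\lambda_k}/\hbar,
\end{equation}
where $\lambda_0\ge\lambda_1\ge\dots$ are the Schmidt eigenvalues. The model of
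Ref.~\cite{Mauerer} is Eq.~\eref{eq:G} with $r_k$ replaced by $\sigma_k$. We
put $\sigma=\sigma_0$ and $\mu=\sum_k\sigma_k^2$, so that
$\sum_k\sigma_k^4=\mu^2/K$.

We call a source \emph{unchirped} if $q\ge0$. Phases of the form
$\theta_1(u)+\theta_2(v)$, such as that of a constant phase mismatch, can be
absorbed in the fields. This class contains every pump with a non-negative
envelope in a uniform or apodized crystal, as well as the real Gaussian SDFs of
Ref.~\cite{Mauerer}. We consider unchirped sources unless stated otherwise.

Let $\|X\|_{2m}=[\Tr(XX^\dagger)^m]^{1/2m}$ for $m=1,2,\dots$. The trace is an
integral over a product of kernels. A pointwise inequality $|X|\le Y$ between
kernels therefore implies
\begin{equation}
  \|X\|_{2m}\le\|Y\|_{2m},\qquad\|X\|\le\|Y\|.
  \label{eq:dom}
\end{equation}
In particular, Eq.~\eref{eq:dyson} shows that $n_0$ and all sums
$\sum_kn_k^m$ can only grow when $q\ge0$ is increased pointwise.

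\subparagraph{Bounding the Squeezers} All inequalities of this section are
preserved under $L^2$ limits of $q$. We may thus assume that $q$ is continuous
and strictly positive on a closed square, and zero outside. By Jentzsch's
theorem for positive kernels, the leading normalized Schmidt modes
$\phi(u)$ and $\psi(v)$ are then continuous and strictly positive on its sides.
They satisfy $Q\psi=\sigma\phi$ and $Q^\dagger\phi=\sigma\psi$.

For a lower bound, we adapt the logarithmic argument used for time-periodic
parabolic equations~\cite{Hutson}. Choose $a_\inp=\phi$ and $b_\inp=\psi$. Both
fields remain positive, with $\partial_v\ln a=qb/a$ and $\partial_u\ln b=qa/b$.
Consequently,
\begin{multline*}
  \int\phi^2\ln\frac{a_\out}\phi\,\dd u+\int\psi^2\ln\frac{b_\out}\psi\,\dd v\\
  =\iint q\Big(\phi^2\frac ba+\psi^2\frac ab\Big)\dd u\dd v
  \ge2\iint q\phi\psi\,\dd u\dd v=2\sigma.
\end{multline*}
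By the Jensen and Cauchy-Schwarz inequalities, the left side is at most
$\ln(\|a_\out\|\|b_\out\|)$. Hence
$\|a_\out\|^2+\|b_\out\|^2\ge2e^{2\sigma}$, while the input has squared norm
$2$. This gives $\|S\|\ge e^\sigma$, that is, $r_0\ge\sigma$ at any gain.

For an upper bound, assume $\sigma<\pi/2$. We measure the distance along each
ray by
\begin{align*}
  \xi(u,v)&=\frac1{\phi(u)}\int^vq(u,v')\psi(v')\,\dd v',\\
  \eta(u,v)&=\frac1{\psi(v)}\int^uq(u',v)\phi(u')\,\dd u'.
\end{align*}
The purpose of these coordinates is that \emph{every} ray now has the same
length $\sigma$, and that $q$ disappears from the equations. Indeed, $x=a/\phi$
and $y=b/\psi$ obey
\begin{equation}
  \partial_\xi x=y,\qquad\partial_\eta y=x,
  \label{eq:uniform}
\end{equation}
where the derivatives are taken at fixed $u$ and fixed $v$, respectively.
Moreover, a single measure is uniform along both families of rays:
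\begin{equation}
  \dd M\equiv q\phi\psi\,\dd u\dd v=\phi^2\,\dd u\dd\xi=\psi^2\,\dd v\dd\eta.
  \label{eq:measure}
\end{equation}

Take $a_\inp=0$ and a continuous $b_\inp=f$. On each ray, we complete a square:
\begin{align*}
  |x'|^2-|x|^2&=\partial_\xi\big(|x|^2\cot\xi\big)+|x'-x\cot\xi|^2,\\
  |y'|^2-|y|^2&=\partial_\eta\big(|y|^2\tan(\sigma-\eta)\big)\\
  &\quad+|y'-y\tan(\sigma-\eta)|^2.
\end{align*}
By Eq.~\eref{eq:uniform}, the two left sides add up to zero at every point.
We integrate their sum against $\dd M$, drop the squares, and use $x=0$ at
$\xi=0$. Equation~\eref{eq:measure} turns the boundary terms into
\[
  0\ge\|Vf\|^2\cot\sigma-\|f\|^2\tan\sigma.
\]
Thus $\|V\|\le\tan\sigma$, and we have shown that
\begin{equation}
  \sinh\sigma\le\sinh r_0\le\tan\sigma\qquad(\sigma<\pi/2).
  \label{eq:main}
\end{equation}
For instance, if the SDF predicts 8.7\,dB of squeezing ($\sigma=1$), the true
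value lies between this and 10.7\,dB, whatever the pump and the crystal.

The same coordinates control the remaining squeezers. Define maps into
$L^2(M)$ by $Ef=f(u)/\phi(u)$ and $Ff=f(v)/\psi(v)$. Then $E^\dagger
y=\phi\int_0^\sigma y\,\dd\xi$, so that $E^\dagger E=\sigma$ and $E^\dagger
F=Q$. Let $I$ and $J$ denote the integrals $\int_0^\xi$ and $\int_0^\eta$ along
signal and idler rays. On each ray they act as the Volterra operator of an
interval of length $\sigma$, and hence $\|I\|=\|J\|=2\sigma/\pi<1$.
Equation~\eref{eq:uniform} reads $x=Iy$ and $y=Ff+Jx$, with output
$Vf=E^\dagger y$. Solving for $x$, we find
\[
  V-Q=E^\dagger J\,(1-IJ)^{-1}IF.
\]
The kernel of $IF$ is non-negative and bounded by that of $EE^\dagger F=EQ$,
in which the integral covers the whole ray. Equation~\eref{eq:dom} gives
$\|IF\|_{2m}\le\sqrt\sigma\|Q\|_{2m}$. With $\|E\|=\sqrt\sigma$, it follows that
\begin{equation}
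  \|V-Q\|_{2m}\le(\kappa-1)\|Q\|_{2m},\quad
  \kappa=1+\frac{2\pi\sigma^2}{\pi^2-4\sigma^2}.
  \label{eq:kappa}
\end{equation}
On the other hand, $V\ge q$ pointwise. For all $m\ge1$, we conclude that
\begin{equation}
  \sum_k\sigma_k^{2m}\le\sum_kn_k^m\le\kappa^{2m}\sum_k\sigma_k^{2m}.
  \label{eq:sums}
\end{equation}

Notice that replacing a complex $q$ by $|q|$ can only increase $|V|$. The
\emph{upper} bounds in Eqs.~\eref{eq:main} and~\eref{eq:sums} therefore hold
for chirped sources as well, if the $\sigma_k$ are computed from $|q|$.

\subparagraph{Bounding Statistical Distributions} We continue to assume
$\sigma<\pi/2$. Expanding Eq.~\eref{eq:G} gives
\begin{equation}
  \ln G(1+s)=\sum_{m\ge1}\frac{s^m}m\sum_kn_k^m.
  \label{eq:cumulants}
\end{equation}
Each factorial moment of $N$ is thus a polynomial with positive coefficients
in the sums of Eq.~\eref{eq:sums}. Let $M_m$ be the $m$th factorial moment of
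the convolution of thermal distributions with means $\sigma_k^2$, which is
known from the SDF and $C$. Then
\begin{equation}
  M_m\le\langle N(N-1)\cdots(N-m+1)\rangle\le\kappa^{2m}M_m.
\end{equation}
For the correlation function $g^{(2)}=1+\sum_kn_k^2/\bar n^2$, we obtain
$\kappa^{-4}\le K(g^{(2)}-1)\le\kappa^4$.

The sign of the error in the mean can also be determined. The integral $\iint
qV_1$ equals $\frac14\Tr(QQ^\dagger)^2$, because the integrand of this trace is
symmetric in its two $u$ variables and in its two $v$ variables. From $V\ge
q+V_1$, we find
\begin{equation}
  \bar n\ge\sum_k\Big(\sigma_k^2+\frac{\sigma_k^4}2\Big)>\sum_k\sinh^2\sigma_k.
  \label{eq:mean}
\end{equation}
The last step holds because $(\sinh^2s-s^2)/s^4$ increases with $s$ and is
below $0.47$ at $s=\pi/2$. Neglecting time ordering thus \emph{always}
underestimates the brightness in this range. The enhancement found numerically
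in Ref.~\cite{Christ}, for instance from $\bar n=2.80$ to $4.08$, has this sign.

To compare entire distributions, we follow Ref.~\cite{Mauerer} in using
$\Delta(p,p')=\sum_n|p(n)-p'(n)|$. Let $p_{\text P}$ be the Poissonian
distribution with mean $\bar n$. Let $p_0$ be the prediction of
Ref.~\cite{Mauerer}, with $C$ calibrated to reproduce $\bar n$. In the Appendix,
we derive from Eqs.~\eref{eq:main}--\eref{eq:mean} that
\begin{gather}
  \frac{\cos^4\sigma}{7\kappa^4}\,\epsilon\le\Delta(p,p_{\text P})
  \le\frac{2\kappa^4}{\cos^2\sigma}\,\epsilon,\label{eq:poisson}\\
  \Delta(p,p_0)\le4(\rho^2-1)\cosh^2(\kappa\sigma)\,\epsilon,\label{eq:error}
\end{gather}
where $\epsilon=\bar n\min(1,\bar n)/K$ and
$\rho=\sinh^2(\kappa\sigma)/\sigma^2$. Upper bounds on the distance to
$p_{\text P}$ in terms of known $n_k$ are classical~\cite{Barbour}; the point
here is that $K$ and $\sigma$ refer to the low-gain SDF.

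Two limits deserve mention. For small $\sigma$, the factor in front of
$\epsilon$ in Eq.~\eref{eq:error} is about $13\sigma^2$. The convolution model
then captures the deviation from Poissonian statistics with a relative error
$O(\sigma^2)$, however bright the beam. For $K\to\infty$ at fixed $\bar n$, no
assumption on $\sigma$ is needed: $\mu\le\bar n$ holds at any gain, so that
$\sigma^4\le\bar n^2/K\to0$. The Poissonian limit therefore survives time
ordering, and it is approached at the exact order $1/K$.

\subparagraph{Comparison of Two Sources} An example shows that these bounds
cannot be extended. Take a uniform crystal, a flat-top pump, and symmetric
group velocity matching, $k_p'=(k_s'+k_i')/2$. Then $z\propto u+v$, and the pump
depends on $v-u$. In suitable units, we define
\begin{align*}
  q_{\text A}&=g\quad\text{for}\quad0<u+v<1,\ |v-u|<T,\\
  q_{\text B}&=g\quad\text{for}\quad0<v-u<1,\ |u+v|<T,
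\end{align*}
and zero elsewhere. Source A has a long pump pulse and a short crystal, whereas
source B has a short pulse and a long crystal.

Since $q_{\text B}(u,v)=q_{\text A}(-u,v)$, the sources have \emph{identical}
$\sigma_k$, and the model of Ref.~\cite{Mauerer} assigns them the same PND. All
row and column integrals of the kernels are at most $g$, so $\sigma\le g$.
Constant test functions give $\sigma\ge gT/(T+\frac12)$. Furthermore, $\mu=g^2T$
and $K\ge\mu/\sigma^2\ge T$. We now let $T\to\infty$ at fixed $g$, so that
$\sigma\to g$ and $K\to\infty$.

Source A is propagated over a unit interval of $u+v$ by a generator of norm at
most $g$. Hence $\sigma\le r_0\le g$, and the lower bound on $r_0$ is attained
in the limit. Since $g^{(2)}-1\le n_0/\bar n\le\sinh^2g/(g^2T)$, we also have
$g^{(2)}\to1$ for every $g$.

Source B is solved in the Appendix. For $g<\pi/2$, we find $\sinh r_0\to\tan g$,
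so the upper bound is attained as well. For $g\ge\pi/2$, we find
$r_0\to\infty$. The statistics change abruptly at this point:
\begin{equation}
  \langle e^{-\tau N/\bar n}\rangle\to
  \begin{cases}
    e^{-\tau},&g<\pi/2,\\
    1/\cosh\sqrt{2\tau},&g=\pi/2,\\
    1/(1+\tau),&g>\pi/2,
  \end{cases}
  \label{eq:limit}
\end{equation}
for $\tau\ge0$, with $g^{(2)}\to1$, $5/3$, and $2$, respectively. The last case
is the law of a single bright thermal mode, although $K$ diverges.

Beyond $\pi/2$, therefore, no formula based on $C$ and the $\lambda_k$ can
describe the PND of all unchirped sources, even qualitatively. The example also
shows that Eq.~\eref{eq:sums} cannot hold for all $m$ with a factor smaller
than $\tan\sigma/\sigma$ in place of $\kappa$. The partial fraction expansion
of the tangent gives $\tan\sigma/\sigma-1\ge16(\kappa-1)/\pi^3$, so our value of
$\kappa-1$ is within a factor of two of the best possible one.

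\subparagraph{Conclusions} We have proved that the Schmidt coefficients control
the exact, time-ordered photon statistics of unchirped PDC as long as the
largest predicted squeezing parameter stays below $\pi/2$. The bounds on the
leading squeezer are optimal, and so is the threshold. Below it, the
convolution model acquires explicit error bounds; above it, the same Schmidt
spectrum is compatible with both vanishing and fully thermal relative
fluctuations. Group velocity dispersion, propagation loss, and pump depletion
lie outside our model, and for chirped sources we have obtained only the upper
bounds in Eqs.~\eref{eq:main} and~\eref{eq:sums}.

\subparagraph{Appendix} \emph{Convergence.} In Eq.~\eref{eq:dyson}, apply the
Cauchy-Schwarz inequality to separate the $j$ factors $q^*$ from the $j+1$
factors $q$. Keeping only the ordering of the $u$ variables gives
\[
  \|V_j\|_2^2\le\frac{\mu^j}{j!}\,\frac{\mu^{j+1}}{(j+1)!}.
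\]
The series thus converges uniformly for bounded $\mu$. The same estimate without
any ordering shows that each $V_j$ is a bounded multilinear expression in $q$
and $q^*$. Hence $V$ is continuous in $q$.

\emph{Distances.} Let $p$ and $\tilde p$ have the form~\eref{eq:G}, with means
$n_k,\tilde n_k\le\nu$ and $\sum_kn_k=\sum_k\tilde n_k=\bar n$. We first show that
\begin{equation}
  \Delta(p,\tilde p)\le\frac{2(1+\nu)}{\max(1,\bar n)}\sum_k|n_k^2-\tilde n_k^2|.
  \label{eq:lemma}
\end{equation}
Put $d_k=\tilde n_k-n_k$ and $m_k=n_k+\beta d_k$ for $0\le\beta\le1$. Let
$G_\beta=\prod_kg_k$ with $g_k=[1-m_k(\zeta-1)]^{-1}$. Using
$g_k=1+m_k(\zeta-1)g_k$ and $\sum_kd_k=0$, we find
\[
  \partial_\beta G_\beta=(\zeta-1)^2G_\beta\sum_kd_km_kg_k.
\]
We measure a power series by the sum of the moduli of its coefficients. This
norm is submultiplicative and equals one for probability generating functions.
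Now
\[
  \ln G_\beta=\sum_{j\ge1}\frac{\zeta^j-1}j\sum_k\Big(\frac{m_k}{1+m_k}\Big)^j,
\]
so $G_\beta$ is a probability generating function times $e^{\Lambda(\zeta-1)}$,
with $\Lambda\ge\bar n/(1+\nu)$. The norm of $(\zeta-1)^2e^{\Lambda(\zeta-1)}$ is
at most $4$. It also equals the Poissonian average of
$|n(n-1)/\Lambda^2-2n/\Lambda+1|$, whose mean square is $2/\Lambda^2$, and is
therefore at most $\sqrt2/\Lambda$. Since $\int_0^1|d_k|m_k\,\dd\beta=
\frac12|n_k^2-\tilde n_k^2|$, integration over $\beta$ proves
Eq.~\eref{eq:lemma}.

Equation~\eref{eq:sums} implies
\begin{equation}
  \frac{\bar n^2}{\kappa^4K}\le\sum_kn_k^2\le\frac{\kappa^4\bar n^2}K.
  \label{eq:second}
\end{equation}
For the upper bound in Eq.~\eref{eq:poisson}, let $\tilde p$ populate only $L$
additional modes, each with mean $\bar n/L$, and let $L\to\infty$. Then $\tilde
p\to p_{\text P}$, the sum in Eq.~\eref{eq:lemma} tends to $\sum_kn_k^2$, and we
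may take $\nu=\tan^2\sigma$.

For the lower bound, $\Delta$ is at least the difference of the two generating
functions at any $\zeta$ with $|\zeta|=1$. Choose $\zeta$ such that
$s\equiv|\zeta-1|^2=\cos^4\sigma/\max(1,\bar n)$. The moduli of the generating
functions are $e^{-s\bar n/2}\ge e^{-1/2}$ and
$\prod_k[1+sn_k(1+n_k)]^{-1/2}$. Because $s(1+n_k)^2\le1$, the inequality
$\ln(1+w)\ge w-w^2/2$ gives
\[
  \ln[1+sn_k(1+n_k)]\ge sn_k+sn_k^2/2.
\]
Hence $\Delta\ge e^{-1/2}(1-e^{-Y})$ with $Y=\frac s4\sum_kn_k^2$. As
$Y\le\frac14\cos^4\sigma\tan^2\sigma\le\frac1{16}$, we obtain $\Delta\ge4Y/7$, and
Eq.~\eref{eq:second} completes the proof.

For Eq.~\eref{eq:error}, the calibrated means are $\tilde
n_k=\sinh^2(\gamma\sigma_k)$. Equation~\eref{eq:mean} gives $\gamma\ge1$, and
$\gamma^2\mu\le\bar n\le\kappa^2\mu$ gives $\gamma\le\kappa$. Thus
$\sigma_k^2\le\tilde n_k\le\rho\sigma_k^2$. Next, put
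$e_k=|\sqrt{n_k}-\sigma_k|$. Mirsky's inequality for singular
values~\cite{Simon} states that $\sum_ke_k^4\le\|V-Q\|_4^4$. With Minkowski's
inequality and Eq.~\eref{eq:kappa}, it yields
\[
  \sum_k|n_k^2-\sigma_k^4|\le\sum_k[(\sigma_k+e_k)^4-\sigma_k^4]
  \le(\kappa^4-1)\frac{\mu^2}K.
\]
Since $\kappa^2\le\rho$ and $\mu\le\bar n$, the sum in Eq.~\eref{eq:lemma} is at
most $2(\rho^2-1)\bar n^2/K$. Letting $m\to\infty$ in Eq.~\eref{eq:sums} gives
$n_0\le\kappa^2\sigma^2$, so we may take $\nu=\sinh^2(\kappa\sigma)$. This proves
Eq.~\eref{eq:error}.

\emph{Source B.} We first consider the parallelogram on which $q=g$ for
$0<u<\ell$ and $0<v-u<1$. Up to translations, the support of $q_{\text B}$
contains the parallelogram with $\ell=T-\frac12$ and is contained in the one
with $\ell=T+\frac12$.

By causality and translation invariance, the parallelogram has $W=1+H$ on
$L^2(0,\ell)$, where $H$ has the kernel $h(u-u')$ for $u>u'$ and zero otherwise.
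The function $h$ does not depend on $\ell$. Iterating Eq.~\eref{eq:rays} shows
that it is continuous, with $h(0)=g^2$ and $0\le h(w)\le g^2e^{g^2w}$. The
positive operator $VV^\dagger=H+H^\dagger+HH^\dagger$ thus has a continuous
kernel, and Mercer's theorem gives
\begin{equation}
  \bar n=g^2\ell+\|H\|_2^2.
  \label{eq:mercer}
\end{equation}

To find the Laplace transform $\hat h(s)$, insert $(a,b)=e^{su}(A,B)$ into
Eq.~\eref{eq:rays} on the infinite strip, with $\operatorname{Re}s>g^2$ and with
$A$, $B$ functions of $v-u$. Then $A'=gB$ and $B'=sB-gA$, with $B(1)=0$. The
result is the known backward-wave response~\cite{Bobroff,Corti}
\[
  1+\hat h(s)=\frac{A(1)}{A(0)}=\frac{e^{s/2}}{D(s)},\quad
  D=\cos\omega+\frac s2\,\frac{\sin\omega}\omega,
\]
where $\omega^2=g^2-s^2/4$. Expanding $\omega$ for large $|s|$ shows that
$e^{s/2}/D=1+O(1/|s|)$ uniformly in $\operatorname{Re}s\ge0$.

All zeros of $D$ in this half-plane are real. Indeed, at a zero the function
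$f(w)=\sin(\omega w)/\omega$ satisfies $f'(1)=-sf(1)/2$, and hence $f(1)\neq0$.
Multiplying $f''=-\omega^2f$ by $f^*$, integrating over $(0,1)$, and taking
imaginary parts yields
\[
  \operatorname{Im}s\,\Big(|f(1)|^2+\operatorname{Re}s\int_0^1|f|^2\dd w\Big)=0.
\]
For real $s\ge2g$, we have $D>0$. For $s=2g\cos\vartheta$ with
$0<\vartheta\le\pi/2$, we have $D=\sin(\vartheta+g\sin\vartheta)/\sin\vartheta$,
and $\vartheta+g\sin\vartheta$ increases from $0$ to $g+\pi/2$ with positive
derivative. There is thus no zero with $\operatorname{Re}s\ge0$ if $g<\pi/2$.
Otherwise, the largest zero $s_*\ge0$ is simple, and $s_*=0$ exactly if
$g=\pi/2$.

If $g<\pi/2$, the Paley-Wiener theorem gives $h\in L^2$. Letting $s\downarrow0$,
we find $1+\int_0^\infty h=1/\cos g$. A constant test function now shows that
\[
  \cosh r_0=\|W\|\ge1+\int_0^\ell\Big(1-\frac w\ell\Big)h(w)\,\dd w
  \to\frac1{\cos g}.
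\]
By monotonicity in $q$ and Eq.~\eref{eq:main}, source B has $\sinh r_0\to\tan g$.
Since $\bar n\ge g^2T$, it also has $n_0/\bar n\to0$.

If $g\ge\pi/2$, let $c>0$ be the residue of $\hat h$ at $s_*$. Then $\hat
h-c/(s-s_*)$ is analytic and $O(1/|s|)$ for $\operatorname{Re}s\ge s_*$, and the
Paley-Wiener theorem gives
\begin{equation}
  h(w)=e^{s_*w}[c+h_1(w)],\qquad h_1\in L^2(0,\infty).
  \label{eq:h}
\end{equation}

For $g=\pi/2$, rescale $(0,\ell)$ to the unit interval. By Eq.~\eref{eq:h},
$H/\ell$ converges in $\|\cdot\|_2$ to $c$ times the Volterra operator. Its
squared singular values are $\nu_k=[\pi(k+\frac12)]^{-2}$, with sum $\frac12$.
Using Eq.~\eref{eq:mercer} for $m=1$, and
$VV^\dagger=H+H^\dagger+HH^\dagger$ for $m\ge2$, we obtain
\[
  \ell^{-2m}\sum_kn_k^m\to c^{2m}\sum_k\nu_k^m.
\]
By monotonicity, the same holds for source B with $T$ in place of $\ell$.

For $g>\pi/2$, the kernel $ce^{s_*(u-u')}$ on the full square has rank one, and
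its norm is asymptotic to $ce^{s_*\ell}/(2s_*)$. Its squared
$\|\cdot\|_2$ distance from $H$ is at most
\[
  \frac{c^2\ell}{2s_*}+\int_0^\ell(\ell-w)e^{2s_*w}h_1(w)^2\,\dd w
  =o(e^{2s_*\ell}),
\]
by dominated convergence. Equation~\eref{eq:mercer} then gives $n_0\to\infty$
and $\sum_{k\ge1}n_k=o(n_0)$ for the parallelogram.

To transfer this to source B, cut its support along two lines of constant $u$.
This gives $S=S_3S_2S_1$, where $S_2$ belongs to the parallelogram with
$\ell=T-\frac12$, and $S_1$, $S_3$ belong to triangles of fixed shape. Write
$S_2=O\Sigma O'$ with block-diagonal unitaries $O$, $O'$, where $\Sigma$ is
self-adjoint with eigenvalues $e^{\pm r_k}$. Separating $e^{r_0}$, we have
$\Sigma=1+R+R'$. Here $R$ has rank one, and $e^r-1\le2\sinh r$ gives
$\|R'\|_2^2\le1+8\sum_{k\ge1}n_k=o(n_0)$. The off-diagonal blocks of
$S_3OO'S_1$ are bounded in $\|\cdot\|_2$, uniformly in $T$. The operator $V$ of
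source B is therefore within $o(\sqrt{n_0})$ of a rank-one operator in
$\|\cdot\|_2$, while its norm is at least $\sqrt{n_0}$ by monotonicity. Hence
$n_0/\bar n\to1$ for source B, too.

In the three cases, $\bar n\to\infty$ and the sums $\sum_k(n_k/\bar n)^m$ with
$m\ge2$ tend to $0$, $\sum_k(2\nu_k)^m$, and $1$, respectively. For $m=2$,
these are the stated limits of $g^{(2)}-1$, because $\sum_k\nu_k^2=\frac16$. All
sums are bounded by one, so we may pass to the limit in
Eq.~\eref{eq:cumulants} with $s=e^{-\tau/\bar n}-1$ and $|\tau|<1$. With
$\prod_k(1+2\tau\nu_k)=\cosh\sqrt{2\tau}$, this gives Eq.~\eref{eq:limit} near
$\tau=0$. Convergence of moment generating functions near the origin implies
convergence in distribution, and hence Eq.~\eref{eq:limit} for all $\tau\ge0$.

\end{document}
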